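# Twistorial constructions of harmonic morphisms and Jacobi fields from a single identity

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the main results of B. Simões's thesis: the twistor correspondence for $(1,1)$-geodesic maps, the construction of harmonic morphisms with superminimal fibres, and the first-order correspondence for Jacobi fields. They rest on one identity, found by differentiating the Cauchy–Riemann equation. This identity remains valid modulo any power of a deformation parameter, so that a single argument treats both maps and their variations. The only existence theorem for differential equations that we use is the classical linear Koszul–Malgrange Theorem.

## Introduction

A map between Riemannian manifolds is *harmonic* when its second fundamental form is trace-free. It is a *harmonic morphism* when composition with it takes local harmonic functions to harmonic functions. *Jacobi fields* solve the linearized harmonic map equation. Since the work of Eells and Salamon [5], Salamon [12] and Rawnsley [11], such objects have been studied through holomorphic maps into the *twistor space* $\pi:\Sigma^+N\to N$, which carries two almost complex structures $\mathcal J^1$ and $\mathcal J^2$.

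The thesis of Simões [13] puts forward two main theorems, obtained with Svensson [15]. The first is [13, III.3.4]:

**Theorem II.2.** *The projection of a $\mathcal J^2$-holomorphic map from a $(1,2)$-symplectic manifold to $\Sigma^+N$ is weakly pluriconformal and $(1,1)$-geodesic.*

The second is [13, IV.1.1]:

**Theorem III.1.** *Let $Q,P$ be complex manifolds and $H:U\subseteq Q\times P\to\Sigma^+M$ a $\mathcal J^1$-holomorphic map, horizontal along $P$, such that $h=\pi\circ H$ is a diffeomorphism onto an open set. Then $\pi_Q\circ h^{-1}$ is holomorphic with superminimal fibres for the Hermitian structure $H\circ h^{-1}$. If $\dim_{\mathbb C}Q=1$, it is a harmonic morphism.*

The thesis also proves converses to both, and develops first-order analogues for maps from surfaces (see also [14]). We prove the two theorems, their converses and the first-order correspondences, without using any lemma of [13]. The simplifications are the following.

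* Both theorems are read off from Lemma II.1, a short computation with real tensors. Harmonic morphisms are recognized directly from their definition, so the Fuglede–Ishihara characterization and the Baird–Eells theorem [1] are not needed.
* Variations need no separate theory. We write the proofs modulo $t^{k+1}$, where $k=0$ gives the ordinary statements and $k=1$ the first-order ones. The curvature computations of [13, Chapter V] disappear, and the $\mathcal J^2$ correspondence is obtained to every order and for domains of every even dimension.
* The parametric Koszul–Malgrange Theorem of [13], the parametric Frobenius theorem behind it, and the holomorphic principal bundles built from it are replaced by one application of the classical linear theorem (Proposition I.2).

Several ingredients are known. Lemma II.1 is an untraced form of Lichnerowicz's formula for the tension field ([9]; see [3, Lemma 8.1.5], [6]). For $k=0$, short proofs of projection theorems by isotropic subbundles appear in [11, §5] and [4, §2]; on that statement alone our gain is modest. The pointwise observation in the proof of Theorem III.1 corresponds to a remark on the divergence of a Hermitian structure in [2, §3.3]. Constructing lifts in the normal bundle goes back to [12]; see also [15] and [10, §3]. Lemaire and Wood [8] compute modulo $o(t)$ for maps $S^2\to S^4$, and working over $\mathbb C[t]/(t^{k+1})$ is standard in deformation theory. Our contribution is to assemble these into one short proof.

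Chapter I fixes the notation and contains the existence result. Chapters II, III and IV treat harmonic maps, harmonic morphisms and Jacobi fields, respectively.

## I. Twistor spaces

In this chapter we express holomorphicity of a map into twistor space by two tensor equations, and solve the second of them locally. All data are smooth, $(M,g,j)$ is an almost Hermitian manifold, and metrics are extended complex bilinearly.

### I.1 Hermitian structures on a vector bundle

Let $E\to M$ be a Euclidean vector bundle with a metric connection. Let $J$ be a *Hermitian structure* on $E$, that is, an orthogonal endomorphism with $J^2=-1$. Denote by $\mathfrak m_J$ the bundle of skew endomorphisms that anticommute with $J$. It contains $\nabla_XJ$ and is stable under $B\mapsto JB$. Since $B$ and $JB$ are both skew,
$$\langle Bu,u\rangle=\langle Bu,Ju\rangle=0\qquad(B\in\mathfrak m_J).\tag{1}$$
We put
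$$A^\pm_X=A^\pm_X(J)=\nabla_{jX}J\pm J\nabla_XJ\in\mathfrak m_J,\qquad a_X=A^+_X(j).$$

Let $W\subset E^{\mathbb C}$ be the $i$-eigenbundle of $J$; it is maximal isotropic. Let $\Pi=\frac12(1+iJ)$ be the projection onto $\overline W$ along $W$. For a section $w$ of $W$, differentiating $Jw=iw$ gives $(\nabla_XJ)w=2i\,\Pi\nabla_Xw$. As $J\Pi=-i\Pi$,
$$A^\pm_Xw=\pm2\,\Pi\,\nabla_{X\pm ijX}\,w.\tag{2}$$
The endomorphisms $A_X^\pm$ are real, so they are determined by (2). In particular, the condition $\nabla_{T^{01}M}T^{10}M\subseteq T^{10}M$ defining a *$(1,2)$-symplectic* manifold is the equation $a=0$.

### I.2 The bundle $\Sigma^+N$

Let $N$ be an oriented Riemannian manifold of even dimension, and $\Sigma^\pm N$ its bundles of positive and negative Hermitian structures. A map $\psi:M\to\Sigma^\pm N$ is a pair $(\varphi,J)$, where $\varphi=\pi\circ\psi$ and $J$ is a Hermitian structure on $\varphi^{-1}TN$. In horizontal and vertical components,
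$$d\psi(X)=(d\varphi X,\nabla_XJ),\qquad \mathcal J^1(u,B)=(Ju,JB),\qquad\mathcal J^2(u,B)=(Ju,-JB).\tag{3}$$

### I.3 Variations

Fix an integer $k\ge0$ and an open interval $I\ni0$. Maps and bundles may now be defined over $I\times M$. The structures $g,j$ and the vector fields on $M$ stay independent of $t\in I$, and $d$ denotes the derivative along $M$. For sections over $I\times M$ we write
$$s\equiv s'\quad\text{if}\quad s-s'=t^{k+1}r\ \text{ for a smooth section }r.$$
By Taylor's theorem, this says that $s$ and $s'$ have the same $k$-jet in $t$ at $t=0$. Hence congruences are preserved by smooth fibre-preserving maps. They are also preserved by differentiation along $M$, because $\nabla_X(t^{k+1}r)=t^{k+1}\nabla_Xr$.

A property defined by equations holds *to order $k$* if those equations hold with $\equiv$ in place of $=$. For data independent of $t$, this is the property itself. For $k=1$, $s\equiv0$ means that $s$ and $\nabla_{\partial_t}s$ vanish at $t=0$, which is the meaning of "to first order" in [13].

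We call $\psi=(\varphi,J)$ *$\mathcal H$-holomorphic to order $k$* if
$$d\varphi\circ j\equiv J\circ d\varphi.\tag{4}$$
By (3), $\psi$ is $\mathcal J^1$-holomorphic to order $k$ exactly when (4) holds and $A^-\equiv0$. It is $\mathcal J^2$-holomorphic to order $k$ exactly when (4) holds and $A^+\equiv0$.

### I.4 The Koszul–Malgrange Theorem

This section is needed only to construct $\mathcal J^2$-holomorphic lifts. We quote the following classical result.

**Theorem I.1** ([7]). *Let $\Gamma_1,\dots,\Gamma_m$ be smooth complex $d\times d$ matrix functions near $p\in\mathbb C^m$ such that the operators $\partial_{\bar z_\alpha}+\Gamma_\alpha$ commute. Then every vector of $\mathbb C^d$ is the value at $p$ of a smooth local solution of $(\partial_{\bar z_\alpha}+\Gamma_\alpha)f=0$, $1\le\alpha\le m$.*

**Proposition I.2.** *Let $M$ be a complex manifold, and $V\to I\times M$ a Euclidean bundle of rank $2r$ with a metric connection. Suppose that the $(0,2)$-part of its curvature along $M$ satisfies $R_V^{02}\equiv0$. Then any Hermitian structure $K_0$ on $V_{(0,p)}$ extends near $(0,p)$ to a Hermitian structure $K$ with $A^+(K)\equiv0$.*

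*Proof.* In a local trivialization of $V^{\mathbb C}$, write $\nabla_{\partial_{\bar z_\alpha}}=\partial_{\bar z_\alpha}+\Gamma_\alpha(t,z)$. Modulo $t^{k+1}$, a section is a function of $z$ with values in the finite-dimensional space $(\mathbb C[t]/(t^{k+1}))^{2r}$. On this space $\Gamma_\alpha$ acts by a matrix depending smoothly on $z$, and the resulting operators commute because $R^{02}_V\equiv0$.

Theorem I.1 therefore gives sections $f_1,\dots,f_{2r}$ with $\nabla_{\partial_{\bar z_\alpha}}f_l\equiv0$. We choose their values at $(0,p)$ to form a real orthonormal basis with $K_0f_{2l-1}=f_{2l}$.

The matrix $G=(\langle f_l,f_s\rangle)$ is the identity at $(0,p)$, and $\partial_{\bar z_\alpha}G\equiv0$ since the connection is metric. Near $(0,p)$ the binomial series defines a symmetric matrix $G^{-1/2}$, which is a holomorphic function of $G$. So the frame $e=fG^{-1/2}$ satisfies
$$\langle e_l,e_s\rangle=\delta_{ls},\qquad\nabla_{\partial_{\bar z_\alpha}}e_l\equiv0.$$

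The sections $e_{2l-1}-ie_{2l}$ span an isotropic bundle $W$ of rank $r$, and hence $V^{\mathbb C}=W\oplus\overline W$. Let $K$ act as $i$ on $W$ and as $-i$ on $\overline W$. This is a Hermitian structure extending $K_0$, and $A^+(K)\equiv0$ by (2). ∎

## II. Harmonic maps and twistor spaces

We now prove the basic identity and use it in both directions. For a map $\varphi$ from $M$ to $N$, put
$$\beta=\nabla d\varphi,\qquad b(X,Y)=\beta(X,Y)+\beta(jX,jY).$$
Both forms are symmetric, and $\beta(X-ijX,Y+ijY)=b(X,Y)+i\,b(X,jY)$. Thus $\varphi$ is *$(1,1)$-geodesic*, meaning $\beta(T^{10}M,T^{01}M)=0$, exactly when $b=0$. For an orthonormal frame $\{X_l,jX_l\}$, the tension field is $\tau(\varphi)=\sum_l b(X_l,X_l)$.

The map is *weakly pluriconformal* if $\langle d\varphi\,jX,d\varphi\,jY\rangle=\langle d\varphi X,d\varphi Y\rangle$, that is, if $d\varphi(T^{10}M)$ is isotropic. The word "weakly" is dropped for immersions.

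### II.1 Fundamental lemma

**Lemma II.1** (Fundamental lemma). *If $(\varphi,J)$ satisfies (4), then*
$$A^+_X\,d\varphi Y-d\varphi(a_XY)\equiv b(X,Y)+J\,b(X,jY).\tag{5}$$
*In particular,*
$$b(X,X)\equiv A^+_X\,d\varphi X-d\varphi(a_XX).\tag{6}$$

*Proof.* Differentiating (4) along $X$ gives
$$(\nabla_XJ)\,d\varphi Y-d\varphi\big((\nabla_Xj)Y\big)\equiv\beta(X,jY)-J\beta(X,Y).$$
Apply $J$ to this congruence, and add the same congruence with $jX$ in place of $X$. By (4), the left-hand side becomes that of (5). The right-hand side becomes
$$\beta(X,Y)+\beta(jX,jY)+J\big(\beta(X,jY)-\beta(jX,Y)\big),$$
which is that of (5). For $Y=X$ the last bracket vanishes, since $\beta$ is symmetric. ∎

### II.2 Twistor projections

**Theorem II.2.** *Let $M$ be $(1,2)$-symplectic and let $\psi:I\times M\to\Sigma^\pm N$ be $\mathcal J^2$-holomorphic to order $k$. Then $\varphi=\pi\circ\psi$ is weakly pluriconformal and $(1,1)$-geodesic to order $k$.*

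*Proof.* The first property follows from (4), as $J$ is orthogonal. Since $A^+\equiv0$ and $a=0$, (6) gives $b(X,X)\equiv0$ for all $X$. As $b$ is symmetric, $b\equiv0$. ∎

### II.3 Lifts of $(1,1)$-geodesic maps

Let $\varphi:I\times M\to N$ be weakly pluriconformal to order $k$, with $\varphi_0$ immersive at $p$. Near $(0,p)$ we have $\varphi^{-1}TN=T\oplus V$, where $T=d\varphi(TM)$ and the normal bundle $V=T^\perp$ carries the projected connection $\nabla^V$.

On $T$, the endomorphism $\tilde\jmath=d\varphi\circ j\circ d\varphi^{-1}$ satisfies $\tilde\jmath^{\,2}=-1$ and $\tilde\jmath^{\,*}\tilde\jmath\equiv1$. Its skew part $S$ therefore satisfies $S\equiv\tilde\jmath$. Near $(0,p)$,
$$J^T=S(-S^2)^{-1/2}$$
is then a Hermitian structure on $T$ with $J^T\equiv\tilde\jmath$. So, for any Hermitian structure $K$ on $V$, the structure $J=J^T\oplus K$ satisfies (4) and preserves $d\varphi_t(TM)$ for every $t$. We call such lifts $(\varphi,J)$ *adapted*. For $k=1$ they are compatible to first order in the sense of [13].

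**Theorem II.3.** *Let $\varphi$ be as above, with $M$ Kähler. Suppose that $\varphi$ is $(1,1)$-geodesic to order $k$ and that $R^{02}_V\equiv0$. If $\dim M=\dim N$, suppose also that $\varphi_0$ preserves orientation at $p$. Then, near $(0,p)$, $\varphi$ has an adapted lift to $\Sigma^+N$ which is $\mathcal J^2$-holomorphic to order $k$.*

The orientation condition is left implicit in [13]. It is necessary, as $z\mapsto\bar z$ shows.

*Proof. 1st step. Reduction to the normal bundle.* Let $J=J^T\oplus K$, and write $A^+_X(J)$ in blocks with respect to $T\oplus V$. Since $a=0$ and $b\equiv0$, (5) shows that the blocks $T\to T$ and $T\to V$ are $\equiv0$. By skewness, so is the block $V\to T$. As $J$ preserves the splitting, the block $V\to V$ of $\nabla_XJ$ is $\nabla^V_XK$. Hence
$$A^+_X(J)\equiv0\oplus A^+_X(K).\tag{7}$$

*2nd step. Choice of $K$.* Choose $K_0$ so that $J^T\oplus K_0$ is positive at $(0,p)$, and extend it by Proposition I.2. Then $J$ is positive near $(0,p)$, it satisfies (4), and $A^+(J)\equiv0$ by (7). ∎

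The same computation gives the form of the converse stated in [13, III.4.2]. Take $\varphi$ independent of $t$, orient $V$ compatibly with $T$ and $N$, and define
$$\eta:\Sigma^+V\to\Sigma^+N,\qquad\eta(x,K)=(\varphi(x),J^T\oplus K).$$
As in (3), write the tangent vectors of $\Sigma^+V$ as pairs $(X,\kappa)$ with $\kappa\in\mathfrak m_K$.

When $R_V^{02}=0$, the *Koszul–Malgrange structure* $\mathcal J^{KM}$ is the holomorphic bundle structure on $\Sigma^+V$ whose holomorphic sections are those with $\nabla^V_{T^{01}M}W\subseteq W$. By (2), this condition is $A^+(K)=0$. Vectors tangent to local holomorphic sections span each tangent space, so $\mathcal J^{KM}(X,\kappa)=(jX,-K\kappa)$.

**Corollary II.4.** *For a pluriconformal immersion $\varphi$ of a Kähler manifold with $R_V^{02}=0$, the following are equivalent:*

(i) *$\varphi$ is $(1,1)$-geodesic;*

(ii) *$\eta$ is $(\mathcal J^{KM},\mathcal J^2)$-holomorphic;*

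(iii) *the image of $d\eta$ is $\mathcal J^2$-stable.*

*Proof.* Extend $K\in\Sigma^+V_x$ to a section with $\nabla^VK=0$ at $x$, and put $J=J^T\oplus K$. At $x$, the block $V\to V$ of $\nabla_XJ$ vanishes and $d\eta(X,\kappa)=(d\varphi X,\nabla_XJ+\kappa)$. Therefore
$$(d\eta\circ\mathcal J^{KM}-\mathcal J^2\circ d\eta)(X,\kappa)=(0,A^+_X(J)).$$
So (i) implies (ii) by (7), and (ii) implies (i) by (6). Clearly (ii) implies (iii).

Finally, suppose that $\mathcal J^2d\eta(X,\kappa)=d\eta(X',\kappa')$. The horizontal components give $X'=jX$, and the blocks $V\to V$ give $\kappa'=-K\kappa$. Thus (iii) implies (ii). ∎

## III. Harmonic morphisms and twistor spaces

In this chapter we apply the fundamental lemma to complex-valued functions. An almost complex submanifold of $(M,g,j)$ is *superminimal* if $\nabla_Xj=0$ for every $X$ tangent to it.

**Theorem III.1.** *Let $Q$ and $P$ be complex manifolds and $M$ an oriented Riemannian manifold with the same real dimension as $Q\times P$. Let $H:U\to\Sigma^+M$ be $\mathcal J^1$-holomorphic on an open set $U\subseteq Q\times P$, and suppose that*

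(i) *each map $\xi\mapsto H(z,\xi)$ is horizontal;*

(ii) *$h=\pi\circ H$ is a diffeomorphism onto its image.*

*Then $j=H\circ h^{-1}$ is an integrable Hermitian structure on $h(U)$, for which $f=\pi_Q\circ h^{-1}$ is holomorphic with superminimal fibres. If $\dim_{\mathbb C}Q=1$, then $f$ is a harmonic morphism.*

*Proof.* By (3), the horizontal part of the holomorphicity of $H$ reads $dh\circ i=j\circ dh$. So $h$ is a biholomorphism onto $(h(U),j)$. Hence $j$ is integrable and $f$ is a holomorphic submersion. Again by (3), condition (i) says that $\nabla_Xj=0$ for $X\in dh(TP)=\ker df$. Thus the fibres are superminimal.

Now let $\dim_{\mathbb C}Q=1$. Take a local holomorphic function $u$ on $Q$ and put $F=u\circ f$. For the target $\mathbb C$ with its constant structure we have $A^+=0$, so (6) becomes
$$\nabla dF(X,X)+\nabla dF(jX,jX)=-dF(a_XX).$$
If $X$ is tangent to a fibre, so is $jX$, and therefore $a_X=0$. If $X\neq0$ is normal to a fibre, then $X$ and $jX$ span the normal space, and so $a_XX$ is tangent to the fibre by (1). In both cases the right-hand side vanishes.

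Summing over an orthonormal frame $\{X_l,jX_l\}$ of tangent and normal vectors gives $\Delta F=0$. Every real harmonic function on $Q$ is locally of the form $\operatorname{Re}u$, so $f$ is a harmonic morphism. ∎

Only the $\mathcal H$-holomorphicity of $H$ was used. We turn to the converse [13, IV.1.4].

**Theorem III.2.** *Let $(M,g,j)$ be a Hermitian manifold, oriented by $j$. Let $f:M\to Q$ be a holomorphic submersion onto an open subset of a complex manifold, with superminimal fibres of complex dimension $r$. Then, near any $x\in M$, $f$ arises as in Theorem III.1 from a map $H$ defined near $(f(x),0)\in Q\times\mathbb C^r$.*

*Proof.* Holomorphic coordinate fields $\partial_\alpha$ commute and satisfy $\langle\partial_\alpha,\partial_\gamma\rangle=0$. Koszul's formula for the Levi-Civita connection then gives $\langle\nabla_{\partial_\alpha}\partial_\gamma,\partial_\delta\rangle=0$, so that $\nabla_{\partial_\alpha}\partial_\gamma\in T^{10}M$. By (2), $A^-(j)=0$. Hence the section $j:M\to\Sigma^+M$ is $\mathcal J^1$-holomorphic.

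Choose a local biholomorphism $h$ with $h(f(x),0)=x$ and $f\circ h=\pi_Q$, and put $H=j\circ h$. This map is $\mathcal J^1$-holomorphic and projects to $h$. It is horizontal along $\mathbb C^r$ because the fibres are superminimal. ∎

## IV. Jacobi fields and twistor spaces

A vector field along a harmonic map is a Jacobi field exactly when the variations tangent to it are harmonic to first order (see [8, §1.2]). The case $k=1$ of this chapter therefore gives the twistorial description of Jacobi fields.

Here $M$ is a Riemann surface with a conformal metric and a local coordinate $z=x+iy$. We write $\varphi_z=d\varphi(\partial_z)$ and $\varphi_{zz}=\nabla_{\partial_z}\varphi_z$. The map $\varphi$ is *real isotropic* if $\langle\nabla^r_{\partial_z}\varphi_z,\nabla^s_{\partial_z}\varphi_z\rangle=0$ for all $r,s\ge0$.

### IV.1 The $\mathcal H$-holomorphic and $\mathcal J^2$-holomorphic cases

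**Theorem IV.1.** *If $\psi:I\times M\to\Sigma^\pm N$ is $\mathcal H$-holomorphic to order $k$, its projection is weakly conformal to order $k$. If $\psi$ is $\mathcal J^2$-holomorphic to order $k$, its projection is also harmonic to order $k$.*

*Conversely, let $\varphi$ be weakly conformal to order $k$ with $d\varphi_0(p)\ne0$, and let $\varphi_0$ preserve orientation at $p$ if $\dim N=2$. Then, near $(0,p)$, $\varphi$ has an adapted lift to $\Sigma^+N$, which is $\mathcal H$-holomorphic to order $k$. If $\varphi$ is also harmonic to order $k$, this lift can be chosen $\mathcal J^2$-holomorphic to order $k$.*

*Proof.* A surface is Kähler and has no nonzero $(0,2)$-forms. On it, weak pluriconformality is weak conformality, and $b(X,X)=|X|^2\tau(\varphi)$. The assertions about $\mathcal H$ follow from (4) and the construction of adapted lifts. Those about $\mathcal J^2$ are Theorems II.2 and II.3. ∎

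### IV.2 The $\mathcal J^1$-holomorphic case

**Theorem IV.2.** *If $\psi:I\times M\to\Sigma^\pm N$ is $\mathcal J^1$-holomorphic to order $k$, then $\varphi=\pi\circ\psi$ is real isotropic to order $k$.*

*Proof.* By (4), $\varphi_z$ is congruent to a section of $W$. By (2) and $A^-\equiv0$, this property is preserved by $\nabla_{\partial_z}$. Since $W$ is isotropic, the result follows. ∎

### IV.3 The $4$-dimensional case

**Lemma IV.3.** *In a bundle of rank $4$, a section $B$ of $\mathfrak m_J$ satisfies $B\equiv0$ as soon as $Be\equiv0$ for one nowhere vanishing real section $e$.*

*Proof.* Let $L=\operatorname{span}\{e,Je\}$. Then $B\equiv0$ on $L$, so the block $L^\perp\to L$ is $\equiv0$ by skewness. The block $L^\perp\to L^\perp$ vanishes by (1), because $L^\perp$ is a complex line. ∎

**Theorem IV.4.** *Let $\varphi:I\times M\to N^4$ be real isotropic to order $k$, with $\varphi_z$ and $\varphi_{zz}$ linearly independent at $(0,p)$. Then, near $(0,p)$, $\varphi$ has an adapted lift to $\Sigma^+N$ or to $\Sigma^-N$ which is $\mathcal J^1$-holomorphic to order $k$. If $\varphi$ is harmonic to order $k$, the same lift is also $\mathcal J^2$-holomorphic to order $k$.*

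*Proof.* At $(0,p)$, the vectors $\varphi_z$ and $\varphi_{zz}$ span an isotropic plane. This plane is the $i$-eigenspace of a Hermitian structure, which has the form $J^T\oplus K_0$ because the plane contains $\varphi_z$. Extend $K_0$ to a smooth Hermitian structure on $V$, and consider the resulting adapted lift.

Put $w_1=(1-\Pi)\varphi_z$, so that $w_1\equiv\varphi_z$ by (4). Write $\varphi_{zz}=w_2+u$ with $w_2\in W$ and $u\in\overline W$. Near $(0,p)$, the sections $w_1,w_2$ form a frame of $W$. Moreover,
$$\langle u,w_1\rangle=\langle\varphi_{zz},w_1\rangle\equiv\langle\varphi_{zz},\varphi_z\rangle\equiv0,\qquad2\langle u,w_2\rangle=\langle\varphi_{zz},\varphi_{zz}\rangle\equiv0.$$
The metric pairs $W$ and $\overline W$ nondegenerately, so $u\equiv0$.

Hence $\Pi\nabla_{\partial_z}w_1\equiv\Pi\varphi_{zz}\equiv0$, and (2) gives $A^-_X\varphi_z\equiv0$ for every $X$. Taking real parts and applying Lemma IV.3, we get $A^-\equiv0$.

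If $\tau(\varphi)\equiv0$, then (5) gives $A^+_X\,d\varphi(\partial_x)\equiv0$, and the same lemma gives $A^+\equiv0$. ∎

**Proposition IV.5** (Uniqueness to first order). *Let $\psi:I\times M\to\Sigma^\pm N^4$ be $\mathcal H$-holomorphic to first order. Wherever $d\varphi_0\neq0$, the field $\partial_t\psi|_{t=0}$ is determined by $\psi_0$ and the field $v=\partial_t\varphi|_{t=0}$.*

*Proof.* We have $\partial_t\psi|_{t=0}=(v,\dot J)$, where $\dot J=\nabla_{\partial_t}J|_{t=0}\in\mathfrak m_{J_0}$. Differentiating (4) with respect to $t$ at $0$ gives
$$\dot J\,d\varphi_0X=\nabla_{jX}v-J_0\nabla_Xv.$$
By Lemma IV.3, this determines $\dot J$. ∎

### IV.4 Summary

The results of [13] are recovered as follows.

| Result | In [13] | Here |
|---|---|---|
| Projections of $\mathcal J^2$-holomorphic maps | III.3.4 | Theorem II.2, $k=0$ |
| Lifts of $(1,1)$-geodesic maps | III.4.2, III.5.1 | Theorem II.3, $k=0$; Corollary II.4 |
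| Harmonic morphisms, and the converse | IV.1.1, IV.1.4 | Theorems III.1, III.2 |
| First-order $\mathcal H$ and $\mathcal J^2$ correspondences | V.2.7, V.2.18, V.2.19 | Theorem IV.1, $k=1$ |
| First-order $\mathcal J^1$ projections | V.2.14 | Theorem IV.2, $k=1$ |
| Lifts and uniqueness in dimension $4$ | V.2.15, V.2.20, V.2.22 | Theorem IV.4, $k=1$; Proposition IV.5 |
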